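# Birman–Wenzl–Murakami algebras of complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen attached a Brauer algebra and a flat connection to every finite complex reflection group. We prove that the monodromy of this connection generates an algebra whose structure constants are rational functions in roots of the eigenvalue parameters. Every complex reflection group therefore has a Birman–Wenzl–Murakami algebra: a quotient of its braid group algebra which is a flat deformation of the Brauer–Chen algebra. For finite Coxeter groups, we show that this algebra is presented by relations of rank at most two.

**Contents**

1. Introduction
2. The Brauer–Chen algebra
3. The Birman–Wenzl–Murakami algebra
4. The trace
5. Freeness of the BMW algebra
6. Isomorphism of the two versions for Coxeter groups

## 1. Introduction

We construct a Birman–Wenzl–Murakami (BMW) algebra for every finite complex reflection group, and we prove that it is a flat deformation of the Brauer–Chen algebra of the group.

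The original BMW algebra [2], [21] is a quotient of the group algebra of the braid group. It deforms Brauer's algebra and has the Hecke algebra as a quotient. Hecke algebras exist for all complex reflection groups $W$ [3], and one would like the same to be true of BMW algebras. Cohen, Gijsbers and Wales settled this for the simply laced Weyl groups [7], [8], [9]. Chen [4] then found a Brauer algebra $\mathrm{Br}(W)$ for arbitrary $W$. It was studied by Marin [18] and by Andreou [1], who proved its generic semisimplicity and determined its simple modules. Candidates for its deformation were proposed by Chen for Coxeter groups [5], [6], with a detailed analysis of the dihedral case, and by Néaime for $G(e,e,n)$ [22]. As far as we know, the problem has remained open in general, and already for $H_3$, $H_4$ and $F_4$.

A *formal* deformation is available, since $\mathrm{Br}(W)$ carries a flat connection. Its monodromy, however, is a power series of iterated integrals. Over the field generated by the eigenvalues $u,\lambda$ of the braid generators, the monodromy could a priori span an algebra of infinite dimension. The same difficulty affects Marin's generalized Krammer representations [17], which are defined only by monodromy.

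Our main result, Theorem 5.1, removes this difficulty for all $W$, without using the classification. After roots of the parameters are adjoined, the monodromy generates an algebra $\mathrm{BMW}(W)$ which is free of rank $\dim\mathrm{Br}(W)$ over a localized Laurent polynomial ring and specializes to $\mathrm{Br}(W)$. It has the Hecke algebra as a quotient. It is also the largest finite quotient of an algebra $A(W)$ defined by relations of rank at most two. For a finite Coxeter group we prove that $A(W)=\mathrm{BMW}(W)$, and that no roots are needed (Theorems 6.2 and 6.3).

Our plan comes from the treatment of the affine BMW algebra by Goodman and Hauschild [12], who build on Morton and Traczyk [19] and Morton and Wassermann [20]. They lift Brauer diagrams to tangles and form the Gram matrix of a trace on these lifts. Its determinant is non-zero because it remains non-zero in the Brauer specialization. A separate argument on crossings shows that the lifts span. For a general reflection group there are no tangles, and no Kauffman polynomial to supply the trace. We use the character of the monodromy instead, and the main work is to show that its values are Laurent polynomials. The Gram matrix then gives spanning as well as independence.

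Section 2 treats the Brauer–Chen algebra, and Section 3 defines the two versions of the BMW algebra. Section 4 concerns the trace. The main theorem is proved in Section 5, and Section 6 deals with Coxeter groups.

Some questions are left open. For non-real groups of rank at least three, we do not prove that $A(W)$ is itself finite, and we give no bound on the order of the roots required. We have not compared our dihedral relations with those of [5], [6]. In the simply laced case, [8] and [9] prove freeness with fewer denominators than we do.

Several other ideas have antecedents. Section 4.1 uses Katz's rigidity criterion [14], and Lemma 4.4 is a version of a theorem of Ritt [23]. Largest finite quotients of Hecke algebras were studied by Losev [16]. The word length bound in Section 6 extends an argument of [7]. For $G(m,1,n)$ there are also the cyclotomic BMW algebras of Häring-Oldenburg [13], which deform the cyclotomic Brauer algebras.

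## 2. The Brauer–Chen algebra

**2.1. Reflection groups and parameters.** Let $W$ be a finite group of unitary transformations of $V$, generated by complex reflections. *Hyperplane* will mean reflecting hyperplane. The pointwise stabilizer $W_H$ of a hyperplane $H$ is cyclic, of order $n_H$. Let $s_H$ be its generator of determinant $\zeta_H=e^{2\pi i/n_H}$.

The pointwise stabilizer $P$ of an intersection $Z$ of hyperplanes is a *parabolic subgroup*, of rank $\operatorname{codim}Z$. By Steinberg's theorem it is a reflection group on $Z^\perp$, whose hyperplanes come from those containing $Z$.

Distinct hyperplanes $H,H'$ are *transverse* if no third hyperplane contains $H\cap H'$. If a reflection $s$ maps $H'$ to $H\ne H'$, then the hyperplane of $s$ contains $H\cap H'$ and differs from both. So $H$ and $H'$ are not transverse.

Take indeterminates $\delta_H$ and $\mu_{H,s}$ $(s\in W_H)$, constant on $W$-orbits. Write $\mu_s=\mu_{H,s}$ when $s\neq1$. Put
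$$\varphi_H=\sum_{s\in W_H}\mu_{H,s}\,s,\qquad m_{H,j}=\sum_{a=0}^{n_H-1}\mu_{H,s_H^a}\zeta_H^{ja}\quad(0\le j<n_H),\qquad l_H=m_{H,0}-\delta_H .$$
The $m_{H,j}$ and $l_H$, for one $H$ in each orbit, are linear coordinates on the space of parameters.

Let $R=\mathbb C[\delta,\mu]$, and let $F$ be an algebraic closure of its fraction field. Let $k\subset F$ be the field of rational functions with coefficients in $\overline{\mathbb Q}$ that are homogeneous of degree zero.

A parabolic subgroup inherits the indeterminates of $W$, so some of its parameters may coincide. No argument below requires different orbits to have different parameters. Each statement proved for $W$ therefore applies to its parabolic subgroups, with the same coefficient rings.

**2.2. Generators and relations.**

**Definition 2.1.** The *Brauer–Chen algebra* $\mathrm{Br}(W)$ is the $k$-algebra generated by the group $W$ and elements $f_H$, with relations:

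1. $f_H^2=f_H=s_Hf_H$.
2. $wf_Hw^{-1}=f_{wH}$ for $w\in W$.
3. $f_Hf_{H'}=f_{H'}f_H$ if $H$ and $H'$ are transverse.
4. $f_Hf_{H'}=\delta_H^{-1}\sum_{s}\mu_s\,s f_{H'}$ if $H\ne H'$ are not transverse. The sum is over the reflections $s$ with $sH'=H$.

Write $\mathrm{Br}_F=\mathrm{Br}(W)\otimes_kF$. The usual generators are $e_H=\delta_Hf_H$. Chen's original algebra has an additional relation and is a quotient of this one; see [18]. For a parabolic subgroup $P$, there is an evident homomorphism $\mathrm{Br}(P)\to\mathrm{Br}(W)$.

**Lemma 2.2** (cf. [1], [4]).

1. $\mathrm{Br}(W)$ is spanned by the monomials $wf_{H_1}\cdots f_{H_r}$ with $H_1,\dots,H_r$ pairwise transverse. The $R$-span of the corresponding monomials $we_{H_1}\cdots e_{H_r}$ is a subring of $\mathrm{Br}_F$.
2. $\mathrm{Br}(W)$ is semisimple.

*Proof.* Multiply $f_{H_1}\cdots f_{H_r}$ on the left by $f_H$. If $H$ is transverse to every $H_i$, the result is another monomial. Otherwise, move to the front some $f_{H_i}$ with $H_i$ equal to $H$ or not transverse to it, and apply relation (1) or (4). In terms of the $e_H$, all coefficients lie in $R$. This proves (1).

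The same presentation defines a finite algebra over the localization of $\overline{\mathbb Q}(\delta)[\mu]$ at $\mu=0$. In its special fiber the $f_H$ are commuting idempotents. That fiber is therefore a quotient of the skew group algebra of $W$ over a commutative semisimple algebra, and so is separable. A finite algebra over a local ring is separable if its special fiber is [10, Ch. II, Theorem 7.1]. Hence the generic fiber is separable, which gives (2). ∎

**Lemma 2.3** (cf. [4]). Put $\theta_H=\varphi_H-e_H$. Then $\theta=\sum_H\theta_H$ is central in $\mathrm{Br}_F$.

*Proof.* Clearly $\theta$ commutes with $W$. Fix $H_0$, and put
$$x=\sum_H\mu_{H,1}+\sum_{sH_0=H_0}\mu_ss-\delta_{H_0}-\sum_{H\text{ transverse to }H_0}e_H ,$$
where $s$ runs over reflections. Then $x$ commutes with $f_{H_0}$. For $H\neq H_0$ not transverse to $H_0$, relation (4) gives
$$e_Hf_{H_0}=\sum_{sH_0=H}\mu_ssf_{H_0},\qquad f_{H_0}e_H=\sum_{sH=H_0}\mu_sf_{H_0}s .$$
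Hence $\theta f_{H_0}=xf_{H_0}=f_{H_0}x=f_{H_0}\theta$. ∎

**2.3. Modules in rank two.** Suppose that $W$ is irreducible of rank two, so that no two hyperplanes are transverse. Its center $Z(W)$ consists of scalars, and $\overline W=W/Z(W)$ is a non-cyclic finite group acting on $\mathbb P(V)$. There are therefore exactly three orbits of lines with non-trivial stabilizer in $\overline W$. We call these lines *special*. Every hyperplane is special.

Choose representatives $L_1,L_2,L_3$ of the three orbits. Their stabilizers $N_i\subset W$ are abelian. Set $f_{L_i}=0$ if $L_i$ is not a hyperplane.

**Lemma 2.4.** Let $M$ be a simple $\mathrm{Br}_F$-module of dimension $d$.

1. If $f_HM\ne0$, then $f_HM$ is a line, and $M$ is induced from it as a $W$-module. Moreover $f_{H'}M=0$ for $H'$ outside the orbit of $H$.
2. Let $c_i$ be the dimension of the commutant of $N_i$ and $f_{L_i}$ in $\operatorname{End}M$. Then $c_1+c_2+c_3=d^2+2$.

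*Proof.* (1) We may take $H=L_1$. By relation (4), $f_H\mathrm{Br}_Ff_H$ is spanned by $N_1f_H$, so it is commutative. Its simple module $f_HM$ is thus a line $Fv$, on which $N_1$ acts by a character $\chi$.

The translates of $v$ span $M$. Choose one, $v_{H'}\in f_{H'}M$, for each $H'$ in the orbit of $H$, and write $f_{H'}v_{H''}=a_{H'H''}v_{H'}$. The diagonal entries of the matrix $(a_{H'H''})$ are $1$, and the others are linear forms in the $\mu_s/\delta_H$. Its determinant is therefore non-zero, and the $v_{H'}$ are independent. For $H'$ in another orbit, the sum in relation (4) is empty.

(2) The center acts on $M$ by scalars, so $U=\operatorname{End}M$ is a $\overline W$-module. Triangulate the sphere $\mathbb P(V)$ invariantly, with the special lines as vertices, three free orbits of edges and two free orbits of faces. Taking the Euler characteristic in the representation ring gives
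$$\sum_i\dim U^{N_i}=d^2+2a,\qquad a=\dim\operatorname{End}_WM .$$
If all $f_H$ act as zero, then $a=1$ and $c_i=\dim U^{N_i}$.

Otherwise we are in case (1). By Frobenius reciprocity, $\chi$ has multiplicity $a$ in $M$. The idempotent $f_{L_1}$ splits the $\chi$-isotypic component into pieces of dimensions $1$ and $a-1$. Thus $c_1=\dim U^{N_1}-2(a-1)$, while $c_i=\dim U^{N_i}$ for $i=2,3$. ∎

## 3. The Birman–Wenzl–Murakami algebra

**3.1. Braid groups.** Let $X$ be the complement of the hyperplanes, and fix $x_0\in X$. The braid group $B=\pi_1(X/W)$ consists of the homotopy classes of paths in $X$ from $x_0$ to a point $wx_0$. The product of such a path $\gamma$ with $\gamma'$ is $\gamma$ followed by $w\gamma'$.

A *braid reflection* $\sigma$ around $H$ is a path that approaches a generic point of $H$, turns through $2\pi/n_H$, and leaves along the $s_H$-translate of the approach. We use the following facts from [3, §2].

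- $B$ is generated by finitely many braid reflections.
- The kernel of $B\to W$ is generated by the elements $\sigma^{n_H}$.
- Two braid reflections around the same hyperplane are conjugate under this kernel.

Let $P$ be parabolic, with fixed space $Z$. Choose $v\in Z$ with stabilizer exactly $P$. Placing paths in a small ball about $v$ in $v+Z^\perp$ gives a homomorphism $B_P\to B$ from the braid group of $P$. It is well defined up to conjugation, lies over $P\subset W$, and preserves braid reflections.

**3.2. Monodromy.** Let $\omega_H$ be the logarithmic differential of a linear form defining $H$. The form $\Omega=\sum\theta_H\omega_H$ is $W$-equivariant. It is flat by Kohno's criterion [15], which requires $\sum_{H\supset Z}\theta_H$ to commute with each of its terms when $Z$ has codimension two. This holds by Lemma 2.3, applied to parabolic subgroups of rank two.

Solving $dY=hY\Omega$ gives a homomorphism $\rho:B\to\mathrm{Br}_F[[h]]^\times$. For a path $\gamma$ ending at $wx_0$,
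$$\rho(\gamma)=\sum_{r\ge0}h^r\sum_{H_1,\dots,H_r}\Big(\int_\gamma\omega_{H_1}\cdots\omega_{H_r}\Big)\theta_{H_1}\cdots\theta_{H_r}\,w.\tag{3.1}$$
Write $\rho_P$ for the corresponding homomorphism for $P$. The next lemma is standard; compare [17].

**Lemma 3.1.** The restriction of $\rho$ to $B_P$ is conjugate to the image of $\rho_P$ by an element of $1+h\mathrm{Br}_F[[h]]$.

*Proof.* Move the base point into the small ball, at $v+y_0$. There $\Omega=\Omega_P+\Omega'$, with $\Omega'$ holomorphic. Let $\rho_\varepsilon(b)$ be the monodromy of $b\in B_P$ after its path is shrunk towards $v$ by the factor $\varepsilon$. Since $\Omega_P$ is invariant under scaling, $\rho_\varepsilon(b)=\rho_P(b)+O(\varepsilon)$. All estimates here are for each coefficient of $h$ separately.

We have $\rho_\varepsilon(b)=G_\varepsilon\rho(b)G_\varepsilon^{-1}$, where $G_\varepsilon$ is the transport from $v+\varepsilon y_0$ to $v+y_0$. Put $\theta_Z=\sum_{H\supset Z}\theta_H$. Then
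$$\frac{dG_\varepsilon}{d\varepsilon}=-h\Big(\frac{\theta_Z}{\varepsilon}+a(\varepsilon)\Big)G_\varepsilon ,$$
with $a$ bounded. Powers of $\log\varepsilon$ are integrable at $0$, so $\varepsilon^{h\theta_Z}G_\varepsilon$ has a limit $G\equiv1\pmod h$. By Lemma 2.3, $\theta_Z$ commutes with $\rho_P(b)$. Conjugating by $\varepsilon^{h\theta_Z}$ and letting $\varepsilon\to0$ gives $\rho_P(b)=G\rho(b)G^{-1}$. ∎

In particular, for a braid reflection $\sigma$ around $H$, the element $\rho(\sigma)$ is conjugate to $\exp(2\pi ih\theta_H/n_H)s_H$. It is therefore semisimple, with eigenvalues among
$$u_{H,j}=\zeta_H^j\exp(2\pi ih\,m_{H,j}/n_H),\qquad\lambda_H=\exp(2\pi ih\,l_H/n_H).$$
For one $H$ in each orbit, these series are algebraically independent over $\mathbb C$. Define
$$E_\sigma=\prod_{j=0}^{n_H-1}\frac{\sigma-u_{H,j}}{\lambda_H-u_{H,j}} .$$
Then $\rho(E_\sigma)$ is the spectral idempotent for $\lambda_H$. It is conjugate to $f_H$ by an element of $1+h\mathrm{Br}_F[[h]]$, so it lies in $\mathrm{Br}_F[[h]]$ and reduces to $f_H$.

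**3.3. The two versions of the algebra.** Put
$$\mathbb L=F((h)),\qquad K_N=\overline{\mathbb Q}(u^{1/N},\lambda^{1/N})\subset\mathbb L,\qquad O_N=K_N\cap F[[h]],$$
where roots are taken by dividing the exponents by $N$. Then $O_N$ is a discrete valuation ring, and $\lambda_H-u_{H,0}$ is a uniformizer. Comparing lowest order terms shows that its residue field is $k$. Geometrically, $O_N$ is the local ring of the exceptional divisor when one blows up the point where $u_{H,j}=\zeta_H^j$ and $\lambda_H=1$. This is the usual Brauer limit.

Let $S$ be either $O_N$ or $F[[h]]$, with maximal ideal $\mathfrak m$ and residue field $\kappa$. Let $\Lambda_S(W)$ be the $S$-subalgebra of $\mathbb L[B]$ generated by $B$ and all $E_\sigma$. It is a finitely generated algebra, since $bE_\sigma b^{-1}=E_{b\sigma b^{-1}}$.

**Definition 3.2.**

1. The *BMW algebra* of $W$ is $\mathrm{BMW}_S(W)=\rho(\Lambda_S(W))\subset\mathrm{Br}_F[[h]]$.
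2. $A_S(W)$ is the quotient of $\Lambda_S(W)$ by the images of the kernels of $\Lambda_S(P)\to\mathrm{BMW}_S(P)$, for all parabolic $P$ of rank at most two.

By Lemma 3.1, there is a surjection $A_S(W)\to\mathrm{BMW}_S(W)$. Denote its kernel by $J$.

**3.4. The Brauer specialization.** Call $S$ *good for $W$* if $\mathrm{BMW}_S(W)$ is free of finite rank over $S$, and setting $h=0$ identifies $\mathrm{BMW}_S(W)/\mathfrak m$ with $\mathrm{Br}(W)\otimes_k\kappa$.

The ring $F[[h]]$ is always good, because Nakayama's lemma gives $\mathrm{BMW}_{F[[h]]}(W)=\mathrm{Br}_F[[h]]$. In particular $\rho(B)$ spans $\mathrm{Br}_F((h))$ over $\mathbb L$. Our task is to show that some $O_N$ is good.

**Proposition 3.3.** If $S$ is good for $W$ and for its parabolic subgroups of rank at most two, then $J=\mathfrak mJ$.

*Proof.* Put $\overline A=A_S(W)/\mathfrak m$. For each $P$ of rank at most two, we have a homomorphism $\mathrm{Br}(P)\otimes\kappa\to\overline A$.

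Taking $P$ of rank one shows that $\sigma^{n_H}=1$ in $\overline A$. So $B\to\overline A^{\times}$ factors through $W$. It follows that the image of $E_\sigma$ depends only on $H$, and that these images satisfy relation (2) of Definition 2.1. Each instance of the other relations takes place in a parabolic subgroup of rank at most two, and so holds in $\overline A$.

We obtain a surjection $\mathrm{Br}(W)\otimes\kappa\to\overline A$. Its composite with $\overline A\to\mathrm{BMW}_S(W)/\mathfrak m$ is the identity, so the latter map is bijective. Since $\mathrm{BMW}_S(W)$ is free, the kernel of that map is $J/\mathfrak mJ$. ∎

## 4. The trace

For a $\mathrm{Br}_F$-module $M$, let $\rho_M$ be the representation of $B$ on $M((h))$. It is absolutely irreducible when $M$ is simple. We first show that its character is algebraic over $K_1$.

Fix a derivation $\partial$ of the field $\mathbb L$ vanishing on $K_1$. It vanishes on every element algebraic over $K_1$. For a matrix representation $\eta$ of $B$ over $\mathbb L$, define an $\mathbb L$-linear map $D$ on $\mathbb L[B]$ by $D(b)=\partial(\eta(b))$ for $b\in B$. Then
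$$D(xy)=D(x)\eta(y)+\eta(x)D(y).$$
Call $\eta$ *stationary* if $D=[y,\eta(\cdot)]$ for some matrix $y$. This property is independent of the basis and passes to direct sums. If $\eta$ is stationary, then $D$ vanishes on $\ker\eta$, and $\partial$ annihilates the character of $\eta$.

**4.1. Rigidity in rank two.**

**Lemma 4.1.** If $W$ has rank at most two, every $\rho_M$ is stationary.

*Proof.* We may assume that $M$ is simple, of dimension $d$. If $W$ is a product of cyclic groups, then $d=1$ and $\rho_M$ takes values in $K_1$. So assume that $W$ is irreducible of rank two, and use the notation of Section 2.3.

*Generators.* Let $X'\subset X$ be the complement of the special lines. Then $X'/W$ is a principal $\mathbb C^\times/Z(W)$-bundle over a sphere with three punctures. This bundle is trivial, and $\pi_1(X'/W)$ maps onto $B$. Thus $B$ is generated by a central element $\beta$ and elements $g_1,g_2,g_3$ with $g_1g_2g_3=1$. Here $g_i$ comes from a loop around the $i$th puncture, and $\beta^{|Z(W)|}=\pi$ is the path $t\mapsto e^{2\pi it}x_0$.

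By (3.1), $\rho_M(\pi)=\exp(2\pi ih\theta)$. The central element $\theta$ acts on $M$ by the scalar $d^{-1}\sum_H\operatorname{tr}\theta_H$, which is a rational linear combination of the $m_{H,j}$ and $l_H$. So $\pi$ and $\beta$ act by scalars algebraic over $K_1$.

*Local monodromy.* A thin punctured conical neighborhood of $L_i$ is homotopy equivalent to a torus, on which $N_i$ acts freely by translations. The fundamental group of the torus is generated by $\pi$ and the meridian of $L_i$. The fundamental group of its quotient by $N_i$ is abelian and contains $g_i$.

If $L_i$ is a hyperplane $H$, it follows that $g_i$ commutes with a braid reflection $\sigma$ around $H$, and that
$$g_i^{|N_i|}=\pi^a\sigma^{n_Hb}\tag{4.1}$$
for some integers $a,b$. If $L_i$ is not a hyperplane, the meridian is trivial in $B$, and $\sigma$ is to be omitted from (4.1) and from the next paragraph.

The $u_{H,j}$ are distinct modulo $h$, and $\rho(E_\sigma)$ preserves $M[[h]]$. So $M[[h]]$ is the direct sum of the eigenlattices of $\sigma$. On each of them $g_i^{|N_i|}$ is a scalar unit, whose $|N_i|$th roots lie in $F[[h]]$ and are distinct modulo $h$. Each therefore splits into eigenlattices of $g_i$. Modulo $h$, the resulting summands are the joint eigenspaces of $f_{L_i}$ and certain elements of $N_i$.

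Consequently $\rho_M(g_i)$ is diagonalizable, its eigenvalues are algebraic over $K_1$, and its centralizer has dimension at least $c_i$.

*The cocycle.* Let $B$ act on $U=\operatorname{End}_{\mathbb L}M((h))$ by conjugation. The map $z(b)=D(b)\rho_M(b)^{-1}$ is a cocycle with $z(\beta)=0$. Differentiating a diagonalization of $\rho_M(g_i)$ shows that $z(g_i)\in(1-g_i)U$. Hence $(z(g_i))_i$ lies in the kernel of
$$\bigoplus_i(1-g_i)U\longrightarrow U,\qquad(z_1,z_2,z_3)\longmapsto z_1+g_1z_2+g_1g_2z_3 .$$
Under the trace form, the orthogonal complement of the image is the commutant of the $g_i$, which consists of scalars. So the map has rank $d^2-1$. By Lemma 2.4, its kernel has dimension at most
$$\sum_i(d^2-c_i)-(d^2-1)=d^2-1 .$$
The coboundaries already form a subspace of that dimension in the kernel. Thus $z$ is a coboundary, which means that $\rho_M$ is stationary. ∎

**Remark 4.2.** The last count shows that the centralizers of the $\rho_M(g_i)$ have total dimension exactly $d^2+2$. By [14, Theorem 1.1.2], an irreducible triple with product $1$ and this property is determined up to conjugacy by its three conjugacy classes. The classes are given by (4.1) and reduction modulo $h$. So the relations defining $A_S(W)$ can be specified by eigenvalues alone, with no differential equation.

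**4.2. Arbitrary rank.**

**Proposition 4.3.** For every $W$, every $M$ and every $b\in B$, the trace of $\rho_M(b)$ is algebraic over $K_1$.

*Proof.* Fix $\partial$, take $S=F[[h]]$, and let $D$ be the derivation attached to $\rho_M$ in a basis of $M$.

Let $P$ be parabolic of rank at most two. By Lemmas 3.1 and 4.1, the restriction of $\rho_M$ to $B_P$ is stationary. Hence both $D$ and $\rho_M$ vanish on the kernel of $\Lambda_S(P)\to\mathrm{BMW}_S(P)$. It follows that $D$ descends to $A_S(W)$.

The algebra $A_S(W)$ is finitely generated and preserves $M[[h]]$. So $D$ maps it into $h^{-r}\operatorname{End}(M)[[h]]$ for some $r$. By Proposition 3.3, $J=h^iJ$ for all $i$, and therefore $D(J)=0$.

Thus $D$ is a derivation of $\mathrm{Br}_F[[h]]$. It extends to the separable algebra $\mathrm{Br}_F((h))$, and so it is inner. Consequently $\partial$ annihilates $\operatorname{tr}\rho_M(b)$. In characteristic zero, an element annihilated by all derivations over $K_1$ is algebraic over $K_1$. ∎

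**4.3. Laurent polynomials.**

**Lemma 4.4.** Let $f(z_1,\dots,z_r)$ be an entire function which is algebraic over $\overline{\mathbb Q}(e^{2\pi iz_1},\dots,e^{2\pi iz_r})$. Then, for some $N$, it is a Laurent polynomial over $\overline{\mathbb Q}$ in the variables $v_a=e^{2\pi iz_a/N}$.

*Proof.* The translates of $f$ by $\mathbb Z^r$ are roots of a single polynomial, so there are finitely many. Thus $f$ is $N\mathbb Z^r$-periodic for some $N$, and $f=g(v)$ with $g$ holomorphic on $(\mathbb C^\times)^r$.

For some non-zero Laurent polynomial $p$, the product $pg$ is integral over $\mathbb C[v^{\pm1}]$. It therefore has polynomial growth, and is a Laurent polynomial by Cauchy's estimates. So $g$ is rational, and having no poles on the torus, it is a Laurent polynomial. It has only finitely many conjugates under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$, so its coefficients are algebraic. ∎

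Let $Q$ be a non-zero quotient of the $k$-algebra $\mathrm{Br}(W)$. Put $Q_F=Q\otimes_kF$, and let $\rho_Q$ be the monodromy with values in $Q_F[[h]]$. Let $\operatorname{Tr}$ be the trace of the left regular representation of $Q$, extended linearly. Define $\tau=\operatorname{Tr}\circ\rho_Q$.

**Proposition 4.5.** For each $b\in B$ there is an $N$ such that $\tau(b)\in\overline{\mathbb Q}[u^{\pm1/N},\lambda^{\pm1/N}]$.

*Proof.* Let $y_1=1,y_2,\dots,y_n$ be the images in $Q_F$ of the monomials $we_{H_1}\cdots e_{H_r}$ of Lemma 2.2. Their $R$-span is a ring, so its elements are integral over $R$. Their traces lie in the fraction field of $R$, and hence in $R$.

Choose matrices $C^H$ over $R$ with $y_i\theta_H=\sum_jC^H_{ij}y_j$. Then
$$\operatorname{Tr}(\theta_{H_1}\cdots\theta_{H_r}w)=\sum_j(C^{H_1}\cdots C^{H_r})_{1j}\operatorname{Tr}(y_jw).$$
This is a polynomial in the parameters. It is homogeneous of degree $r$, because the trace of any product of elements of $W$ and elements $f_H$ lies in $k$. On each compact set of parameters it is bounded by $c^{r+1}$ for some constant $c$.

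The iterated integrals in (3.1) are bounded by $(c')^r/r!$ for some constant $c'$. So there is an entire function $f$ of the parameters $z$ such that $\tau(b)$ is the Taylor series of $f(hz)$.

The map $f\mapsto f(hz)$ from entire functions to $F[[h]]$ is an injective ring homomorphism. By Proposition 4.3, $f$ satisfies the hypothesis of Lemma 4.4 in the coordinates $m_{H,j}/n_H$ and $l_H/n_H$. ∎

## 5. Freeness of the BMW algebra

Keep the quotient $Q$; the main case is $Q=\mathrm{Br}(W)$. Choose a basis of $Q$ that consists of monomials and contains $1$. Lift it to elements $T_1=1,T_2,\dots,T_q$ of $K_1[B]$, replacing each $w$ by a braid above it and each $f_H$ by some $E_\sigma$. Put
$$\Gamma=\det\big(\tau(T_iT_j)\big).$$

**Theorem 5.1.** There is a positive integer $N$ such that the following hold for $N$ and all its multiples.

1. $\rho_Q(\Lambda_{O_N}(W))$ is a free $O_N$-module with basis $\rho_Q(T_1),\dots,\rho_Q(T_q)$. Its reduction modulo $\mathfrak m$ is $Q$.
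2. $\tau(b)\in\overline{\mathbb Q}[u^{\pm1/N},\lambda^{\pm1/N}]$ for all $b\in B$.
3. Let $\mathcal R$ be obtained from this Laurent polynomial ring by inverting the elements $\lambda_H-u_{H,j}$ and $\Gamma$. Then $\rho_Q(\mathcal R[B])$ is free over $\mathcal R$ with the same basis. Each of its specializations to a field is semisimple of dimension $\dim Q$.

In particular, $\mathrm{BMW}_{O_N}(W)$ is a flat deformation of $\mathrm{Br}(W)$.

*Proof.* Let $\mathcal X$ be a finite set consisting of generators of $B$, their inverses, and one $E_\sigma$ for each orbit of hyperplanes. Proposition 4.5 gives an $N$ such that the finitely many elements
$$\tau(T_iT_j),\qquad\tau(xT_iT_j)\quad(x\in\mathcal X)$$
lie in $K_N$. They also lie in $F[[h]]$, and hence in $O_N$.

Modulo $h$, the matrix $(\tau(T_iT_j))$ is the Gram matrix of the regular trace of $Q$. As $Q$ is semisimple and the characteristic is zero, $\Gamma$ is a unit of $O_N$.

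The $\rho_Q(T_i)$ form a basis of $Q_F[[h]]$ over $F[[h]]$. For $x\in\mathcal X$, write $\rho_Q(xT_i)=\sum_jc_{ij}\rho_Q(T_j)$. Then
$$\sum_jc_{ij}\,\tau(T_jT_l)=\tau(xT_iT_l)\qquad(1\le l\le q).\tag{5.1}$$
By Cramer's rule, $c_{ij}\in O_N$. The $O_N$-span of the $\rho_Q(T_i)$ thus contains $1$ and is stable under the generators, so it is all of $\rho_Q(\Lambda_{O_N}(W))$. Its basis reduces to the chosen basis of $Q$. This proves (1).

It follows that $\tau(b)\in K_N$ for all $b$. Together with Proposition 4.5, this gives (2).

By (2), all the traces in (5.1) lie in $\mathcal R$, and the same argument proves freeness over $\mathcal R$. In any specialization to a field, the regular trace form has determinant $\Gamma\ne0$, so the radical vanishes. ∎

From now on, choose $N$ to work for all quotients of the algebras $\mathrm{Br}(P)$, where $P$ is parabolic or $P=W$. There are only finitely many such quotients. Write $O=O_N$ and $K=K_N$.

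**Corollary 5.2.** $\mathrm{BMW}_O(W)$ is the largest quotient of $A_O(W)$ that is finitely generated as an $O$-module.

*Proof.* By Proposition 3.3, $J=\mathfrak mJ$. Its image in any such quotient is zero by Nakayama's lemma. ∎

Let $\mathcal H_O(W)$ be the Hecke algebra, that is, the quotient of $O[B]$ by the relations $\prod_j(\sigma-u_{H,j})=0$. It is generated by $|W|$ elements as an $O$-module and is free of that rank, by the Broué–Malle–Rouquier freeness theorem; see [11].

**Corollary 5.3.** The quotient of $\mathrm{BMW}_O(W)$ by the elements $\rho(E_\sigma)$ is $\mathcal H_O(W)$.

*Proof.* The Hecke algebra maps onto this quotient. After scalars are extended to $F[[h]]$, the quotient becomes $\mathrm{Br}_F[[h]]/(f_H)=F[W][[h]]$, which has rank $|W|$. So the surjection has no kernel. ∎

For an orbit $\mathcal C$ of hyperplanes, $\mathrm{Br}(W)$ has a module with basis $v_H$ $(H\in\mathcal C)$, on which
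$$wv_H=v_{wH},\qquad f_Hv_H=v_H,\qquad f_Hv_{H'}=\delta_H^{-1}\Big(\sum_{sH'=H}\mu_s\Big)v_H\quad(H\ne H').$$
Here $f_H$ acts as zero for $H\notin\mathcal C$. When the reflections have order two and form one conjugacy class, the monodromy of this module is Marin's generalized Krammer representation [17], up to normalization. We use the same name in general.

**Corollary 5.4.** For every complex reflection group, the generalized Krammer representations can be realized by matrices over $\overline{\mathbb Q}(u^{1/N},\lambda^{1/N})$. Their characters are Laurent polynomials.

*Proof.* The matrix of coefficients of the $f_Hv_{H'}$ is invertible, as in Lemma 2.4, so the module is absolutely simple. Apply Theorem 5.1 with $Q$ its full matrix algebra. The character is $\tau/|\mathcal C|$. The algebra $\rho_Q(K[B])$ is a $K$-form of a matrix algebra and contains an idempotent $\rho_Q(E_\sigma)$ of rank one. The left ideal generated by this idempotent is the required realization. ∎

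## 6. Isomorphism of the two versions for Coxeter groups

Let $W$ now be a finite Coxeter group. Then $B$ is its Artin group, whose standard generators $\sigma_s$ are braid reflections. For a simple reflection $s$, write $f_s$ for the corresponding idempotent of $\mathrm{Br}(W)$, and put $E_s=E_{\sigma_s}$.

**6.1. Spanning in the dihedral case.** Let $\overline V_s\subset\mathrm{Br}(W)$ be the span of $1$, $s$ and $f_s$.

**Lemma 6.1.** If $W=\langle s,t\rangle$ is dihedral of order $2p$, then $\mathrm{Br}(W)=\overline V_s\overline V_t\overline V_s\cdots$, with $p$ factors.

*Proof.* The case $p=2$ is clear, so let $p\ge3$. The product contains $W$. By Lemma 2.2, it remains to consider elements $af_rb$ with $a,b\in W$ and $r\in\{s,t\}$.

We may assume that $a$ is shortest in $a\langle r\rangle$ and $b$ is shortest in $\langle r\rangle b$. Let $j$ and $j'$ be their lengths. Then $af_rb$ is an alternating word of $j+1+j'$ letters, one of which has been replaced by its idempotent.

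Let $w_0$ be the longest element, and put $r'=w_0rw_0$. We also have
$$af_rb=(aw_0)f_{r'}(w_0b).$$
The shortest coset representatives in this expression have lengths $p-1-j$ and $p-1-j'$. So the two words have $2p$ letters between them.

If one word has fewer than $p$ letters, it occurs inside $sts\cdots$, and we are done. Otherwise both have $p$ letters. For $p$ even, $r'=r$, and $j$ and $p-1-j$ have opposite parity. For $p$ odd, $r'\ne r$, and they have the same parity. In either case the two words begin with different letters, so one of them is $sts\cdots$. ∎

**6.2. The presentation.** Let $V_s$ be the $O$-span of $1$, $\sigma_s$ and $E_s$ in $A_O(W)$. It is the image of $\mathrm{BMW}_O(\langle s\rangle)$, so it is a subalgebra containing $\sigma_s^{-1}$.

**Theorem 6.2.** For every finite Coxeter group, $A_O(W)\to\mathrm{BMW}_O(W)$ is an isomorphism. If $s_1\cdots s_n$ is a reduced word for the longest element, then
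$$A_O(W)=V_{s_1}\cdots V_{s_n}.$$

*Proof.* Let $s\neq t$ be simple reflections, and let $p$ be the order of $st$. By Lemma 6.1 and Nakayama's lemma, the products $V_sV_t\cdots$ and $V_tV_s\cdots$ with $p$ factors both equal the image of $\mathrm{BMW}_O(\langle s,t\rangle)$. So the subspaces $V_s$ satisfy the braid relations.

By Matsumoto's theorem, the product $V_w$ taken along a reduced word for $w$ depends only on $w$. The longest element $w_0$ has a reduced word beginning with any given $s$, and $V_sV_s=V_s$. Hence $V_sV_{w_0}=V_{w_0}$ for all $s$.

The $V_s$ generate $A_O(W)$, so $V_{w_0}$ is a left ideal. It contains $1$, and therefore $A_O(W)=V_{w_0}$. This is a finitely generated $O$-module, and Corollary 5.2 applies. ∎

**6.3. The field of definition.** Put $K_{\mathbb Q}=\mathbb Q(u,\lambda)$. For $P=\langle s,t\rangle$, let $I_{st}$ be the kernel of $\rho_P$ on $K_{\mathbb Q}[B_P]$.

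**Theorem 6.3.** The quotient of $K_{\mathbb Q}[B]$ by the cubic relations
$$(\sigma_s-\lambda_s)(\sigma_s-u_{s,0})(\sigma_s-u_{s,1})=0$$
and the ideals $I_{st}$ is semisimple of dimension $\dim\mathrm{Br}(W)$. Its extension to $K$ is $\mathrm{BMW}_O(W)\otimes_OK$.

*Proof.* Every parabolic subgroup is conjugate to a standard one. By Theorem 6.2, it therefore suffices to show that $I_{st}$ spans the kernel of $\rho_P$ on $K[B_P]$. By Galois descent, it is enough that $\operatorname{Gal}(\overline K/K_{\mathbb Q})$ permute the simple modules of $\mathrm{BMW}_O(P)\otimes_O\overline K$.

Let $p$ be the order of $st$. For $p=2$, the simple modules are one-dimensional and rational. For $p\geq3$, those annihilated by $E_s$ and $E_t$ are the simple modules of the Hecke algebra, by Corollary 5.3, and that algebra is defined over $K_{\mathbb Q}$.

The remaining modules come from Lemma 2.4(1). They have dimension $d=p$ for $p$ odd, and $d=p/2$ for $p$ even. Fix one, and put $a=\sigma_s\sigma_t$. Then $a^d$ is central in $B_P$, and $a$ has $d$ distinct eigenvalues, because this is true of the rotation $st$ on the induced module. So the characteristic polynomial of $a$ is $X^d-c$, where
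$$c=(-1)^{d-1}\det\sigma_s\det\sigma_t\in K_{\mathbb Q}.$$

For $p$ even, consider the triple $(\sigma_s,\sigma_t,a^{-1})$. For $p$ odd, consider $(a^{(p-1)/2},\sigma_s,\Delta^{-1})$, where $\Delta=a^{(p-1)/2}\sigma_s$. In this case $\Delta^2=a^p$ acts by $c=(\det\sigma_s)^2$, so $\Delta$ has eigenvalues $\pm\det\sigma_s$.

In both cases the triple generates $B_P$ and has product $1$. Its members are semisimple, with characteristic polynomials over $K_{\mathbb Q}$. Their images in $P$, together with the center, generate stabilizers of special lines from the three orbits. Comparing eigenvalue multiplicities modulo $h$, with $\lambda$ counted separately, shows that their centralizers have the dimensions $c_1,c_2,c_3$ of Lemma 2.4. These add up to $d^2+2$.

A Galois conjugate of the module gives a triple with the same three conjugacy classes. By the theorem of Katz quoted in Remark 4.2, it is isomorphic to the original module. ∎

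**Remark 6.4.** For $p=3$, the simple modules are the three Hecke modules and the three-dimensional module on which $\sigma_s$ has eigenvalues $\lambda,u_0,u_1$. These are the simple modules of the classical BMW algebra on three strands. For simply laced $W$, Theorem 6.3 therefore recovers the generic algebra of [7], once the generators are rescaled so that $u_0u_1=-1$.
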